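\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\se}{\sigma_{e}}
\newcommand{\slre}{\sigma_{lre}}
\newcommand{\tp}{\mathrm{T}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inter}{int}

\title{Limits of Nilpotent Operators with Antiunitary Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

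\begin{document}

\begin{abstract}
We determine the norm closure of the nilpotent complex symmetric operators, and show that every complex symmetric operator is a limit of complex symmetric operators with finite spectrum.
We also find the closures of the nilpotent and of the algebraic operators in the real, quaternionic, skew-symmetric, Hamiltonian and self-dual cases.
Only in the self-dual case does the symmetry create a new obstruction, which is a mod $2$ index.
The same methods describe closed orbits under the classical groups and characterize the quasitriangular operators on a real Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

The seventh of the ten problems Halmos posed in \cite{Halmos} asks whether every quasinilpotent operator on Hilbert space is a norm limit of nilpotent operators.
Apostol and Voiculescu showed in \cite{AV} that it is.
The more demanding form of the problem is to find all the limits of nilpotents, and this was done by Apostol, Foia\c{s} and Voiculescu in \cite{AFV74}.
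Their answer involves only the spectrum, the essential spectrum and the Fredholm index.
The index also decides which operators are quasitriangular (\cite{AFV73}) and which are limits of algebraic operators (\cite{V74}).
This line of work led to the description of closed similarity orbits, first for normal operators by Barr\'ia and Herrero in \cite{BH}, and then in the Similarity Orbit Theorem of \cite{AHV,AFHV}.

Many operators come with a symmetry, and one would like the approximants to have it too.
Let $H$ be a separable infinite dimensional complex Hilbert space, let $J$ be an antiunitary on $H$ with $J^2=\pm1$, and put $T^\tau=JT^*J^{-1}$.
We consider three kinds of involution $\theta$ on $B(H)$, and in each case we write $\cS$ for the set of $T$ with $\theta(T)=T$.
This gives six classes of operators:
\begin{center}
\smallskip
\begin{tabular}{l|c|c|l|l}
kind & $\theta(T)$ & $\theta(\lambda)$, $\lambda\in\bbC$ & $J^2=1$ & $J^2=-1$\\ \hline
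first & $T^\tau$ & $\lambda$ & complex symmetric & self-dual\\
second & $-T^\tau$ & $-\lambda$ & skew-symmetric & Hamiltonian\\
third & $JTJ^{-1}$ & $\bar\lambda$ & real & quaternionic
\end{tabular}
\smallskip
\end{center}
For complex symmetric operators and their role in physics see \cite{GP,GPP}.
The second row consists of the orthogonal and symplectic Lie algebras of \cite{Harpe}.
The third row is operator theory on real and quaternionic Hilbert spaces, written in complexified form.

The classical theorems do not pass to $\cS$ by averaging, since $(Q+\theta(Q))/2$ need not be nilpotent or algebraic when $Q$ is.
The closest results we know of are for complex symmetric operators.
Liu, Zhao and Zhu proved in \cite{LZZ} that those whose spectrum has finitely many components are dense, and Wang and Zhu proved in \cite{WZ} that the invertible ones are dense.
To our knowledge the closures of the nilpotent and of the algebraic elements of $\cS$ have not been determined for any of the six classes.
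We determine them for all six.

Say that $T\in\cS$ has \emph{trivial index} if, whenever $T-\lambda$ is semi-Fredholm, we have $\ind(T-\lambda)=0$ and, in the self-dual case, $\dim\ker(T-\lambda)$ is even.
A complex symmetric operator always has trivial index, because $J$ maps $\ker(T-\lambda)$ onto $\ker(T-\lambda)^*$.
We write $\se$ for the essential spectrum.

\begin{thm} \label{thm:nilpotent}
An operator $T\in\cS$ is a norm limit of nilpotent operators in $\cS$ if and only if $\sigma(T)$ and $\se(T)$ are connected, $0\in\se(T)$, and $T$ has trivial index.
\end{thm}

In particular Halmos' question has a positive answer inside each class.

\begin{thm} \label{thm:algebraic}
An operator $T\in\cS$ is a norm limit of algebraic operators in $\cS$ if and only if it has trivial index.
In the complex symmetric case the algebraic operators are therefore dense in $\cS$.
\end{thm}

The parity condition cannot be dropped.
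If $S$ is the unilateral shift, then $S\oplus S^*$ is complex symmetric for one choice of $J$ and self-dual for another.
For the first choice it is a limit of nilpotents in $\cS$, while for the second its distance to the algebraic operators in $\cS$ is $1$ (Remark~\ref{rem:shift}).

Let $\cG$ be the group of invertible $g$ with $g^\tau=g^{-1}$ in the first two kinds, and with $gJ=Jg$ in the third.
So $\cG$ is the complex orthogonal group, the complex symplectic group, or the general linear group over $\bbR$ or $\bbH$.
It acts on $\cS$ by conjugation, and we obtain a version of the Barr\'ia--Herrero theorem for this action.
Here $\slre(X)$ is the set of $\lambda$ for which $X-\lambda$ is not semi-Fredholm.

\begin{thm} \label{thm:orbit}
Let $X\in\cS$, and suppose that $\sigma(X)$ has no isolated points and equals $\slre(X)$ (the equality is automatic when $X$ is normal).
An operator $T\in\cS$ is in the norm closure of $\{gXg^{-1}\mid g\in\cG\}$ if and only if
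\begin{enumerate}[(i)]
\item $\sigma(X)\subseteq\se(T)$, and every component of $\sigma(T)$ and every component of $\se(T)$ meets $\sigma(X)$,
\item $T$ has trivial index, and
\item in the skew-symmetric case, $\dim\ker T$ is even if $T$ is Fredholm.
\end{enumerate}
\end{thm}

We do not treat the orbits of more general $X$.
Our last result is the spectral characterization of quasitriangularity over the reals and the quaternions.
Recall that $T$ is \emph{quasitriangular} if for all vectors $x_1,\dots,x_n$ and all $\eta>0$ there is a finite rank projection $P$ with $\|(1-P)x_i\|<\eta$ for each $i$ and $\|(1-P)TP\|<\eta$.
If $P$ can always be chosen to commute with $J$ we call $T$ \emph{$J$-quasitriangular}.
For $T\in\cS$ of the third kind this is quasitriangularity on the underlying real or quaternionic space.

\begin{thm} \label{thm:quasitriangular}
A real or quaternionic operator $T$ is $J$-quasitriangular if and only if $\ind(T-\lambda)\geq0$ whenever $T-\lambda$ is semi-Fredholm.
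\end{thm}

The classical theorems can be applied to operators of the form $X\oplus\theta(X)$, by perturbing $X$ and letting the second summand follow.
Working on one of two summands exchanged by a reflection is how Loring and S{\o}rensen move extension results from complex to real $C^*$-algebras in \cite[Section 3]{LS}, and the device is used for complex symmetric operators in \cite{LZZ}.
Our work lies in showing that a general $T$ can be brought to this form.
This takes an absorption theorem (Theorem~\ref{thm:absorb}) and a way to clear the spectrum out of holes in the essential spectrum without breaking the symmetry (Theorem~\ref{thm:holes}).

\section{Restating the problem}

From now on the kind of $\theta$ and the sign of $J^2$ are fixed.
A \emph{$J$-space} is a separable Hilbert space, possibly finite dimensional, with an antiunitary whose square has this sign.
We use the symbols $J$, $\theta$ and $\cS$ on all $J$-spaces, and direct sums carry the direct sum of the antiunitaries unless we say otherwise.
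Any infinite dimensional separable Hilbert space can be made into a $J$-space, and we do so without comment.

The map $\theta$ is a real linear isometry that preserves invertibility and semi-Fredholmness, and
\begin{equation} \label{eq:theta}
\theta(XYX)=\theta(X)\theta(Y)\theta(X),\qquad \theta(X^{-1})=\theta(X)^{-1}.
\end{equation}
For $T\in\cS$ we have $\theta(T-\lambda)=T-\theta(\lambda)$, so $\sigma(T)$, $\se(T)$ and $\slre(T)$ are $\theta$-invariant.

For an invertible operator $g$ between $J$-spaces, put $\hat g=J(g^*)^{-1}J^{-1}$ in the first two kinds and $\hat g=JgJ^{-1}$ in the third.
Then $\theta(gXg^{-1})=\hat g\,\theta(X)\hat g^{-1}$.
We call $g$ \emph{admissible} if $\hat g=g$.
The admissible operators on $H$ form the group $\cG$, and a unitary is admissible exactly when it intertwines the antiunitaries.
For $A,B\in\cS$ we write $A\cong B$ if they are conjugate by an admissible unitary, and $A\prec B$ if $A$ is a norm limit of operators $gBg^{-1}$ with $g$ admissible.
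We write $A\sim B$ if $A\prec B\prec A$.
The relation $\prec$ is transitive, respects finite direct sums, and is preserved by norm limits in $A$.

\begin{defi}
The \emph{double} of an operator $X$ on a $J$-space $H_1$ is the operator $D(X)=X\oplus\theta(X)$, where $H_1\oplus H_1$ is given the antiunitary $J_2(x,y)=(Jy,Jx)$.
\end{defi}

With respect to $J_2$ we have $\theta(X\oplus Y)=\theta(Y)\oplus\theta(X)$, so $D(X)\in\cS$ for every $X$.
Doubling is isometric and respects direct sums, and $D(X)$ is nilpotent or algebraic when $X$ is.

\begin{lem} \label{lem:double}
If $Y$ is a limit of operators similar to $X$ then $D(Y)\prec D(X)$, and if $Y$ is unitarily equivalent to $X$ then $D(Y)\cong D(X)$.
If $Y\in\cS$ then $D(Y)\cong Y\oplus Y$.
\end{lem}
\begin{proof}
The operator $g\oplus\hat g$ is admissible and conjugates $D(X)$ to $D(gXg^{-1})$.
It is unitary when $g$ is.
If $Y\in\cS$ then $D(Y)=Y\otimes1$ on $H_1\otimes\bbC^2$, and $J_2=J\otimes j$ with $j(a,b)=(\bar b,\bar a)$.
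The last claim follows since $\bbC^2$ has an orthonormal basis fixed by $j$.
\end{proof}

Call $X$ \emph{clean} if $X-\lambda$ is left or right invertible whenever it is semi-Fredholm.
These are the classical approximation theorems we use.

\begin{thm} \label{thm:classical}
Let $X$ and $Y$ be operators on separable infinite dimensional complex Hilbert spaces.
\begin{enumerate}[(a)]
\item \textup{(\cite{AFV74})} $X$ is a limit of nilpotents if and only if $\sigma(X)$ and $\se(X)$ are connected, $0\in\se(X)$, and $\ind(X-\lambda)=0$ for all $\lambda\notin\slre(X)$.
\item \textup{(\cite{V74})} $X$ is a limit of algebraic operators if and only if $\ind(X-\lambda)=0$ for all $\lambda\notin\slre(X)$.
\item \textup{(\cite{AFV73})} $X$ is quasitriangular if and only if $\ind(X-\lambda)\geq0$ for all $\lambda\notin\slre(X)$.
\item \textup{(A special case of \cite[Theorem 9.2]{AFHV})} Suppose that $X$ and $Y$ are clean, $\se(X)$ has no isolated points, $\slre(X)\subseteq\slre(Y)$, every component of $\slre(Y)$ meets $\se(X)$, and $\ind(X-\lambda)=\ind(Y-\lambda)$ for $\lambda\notin\slre(Y)$.
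Then $Y$ is a limit of operators similar to $X$.
\end{enumerate}
\end{thm}

We will apply them to the following operators.

\begin{defi} \label{def:R}
Let $T\in B(H)$, let $\pi(T)$ be its image in the Calkin algebra, and let $\rho$ be a faithful unital representation of $C^*(1,\pi(T))$ on a separable space.
Let $(z_j)$ be a dense sequence in the closed unit disc in which every term is repeated infinitely often.
For $\e\geq0$ put
\[
R_\e=R_\e(T)=\bigoplus_j\big(\rho(\pi(T))+\e z_j\big),\qquad
\Sigma_\e=\{\lambda\mid\dist(\lambda,\slre(T))\leq\e\}.
\]
\end{defi}

Neither $R_\e$ nor $\Sigma_\e$ changes when a compact operator is added to $T$.

\begin{lem} \label{lem:R}
The operator $R_\e$ is clean and $\Sigma_\e\subseteq\slre(R_\e)$.
For $\e>0$ the set $\se(R_\e)$ has no isolated points.
If all the indices $\ind(T-\lambda)$ are nonnegative, the same is true for $R_\e$.
If they are all zero, then $\sigma(R_\e)=\slre(R_\e)=\Sigma_\e$.
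\end{lem}
\begin{proof}
The kernel and cokernel of $R_\e-\lambda$ have dimension $0$ or $\infty$, so $R_\e$ is clean and $\se(R_\e)=\sigma(R_\e)$.
The lower bound of $\rho(\pi(T))-\mu$ depends continuously on $\mu$.
Hence $R_\e-\lambda$ is left invertible if and only if $\pi(T)-\mu$ is left invertible for all $\mu$ with $|\mu-\lambda|\leq\e$, and likewise on the right.
This gives the inclusion, and shows that $\sigma(R_\e)$ is the closed $\e$-neighborhood of $\se(T)$.
If the indices of $T$ are nonnegative, then $\pi(T)-\mu$ is invertible as soon as it is left invertible, so the same holds for $R_\e-\lambda$.
If they are zero this is true on both sides, and $\se(T)=\slre(T)$.
\end{proof}

Theorems \ref{thm:nilpotent} and \ref{thm:orbit} will be consequences of the following statement.

\begin{thm} \label{thm:toDouble}
Let $T\in\cS$ satisfy conditions (ii) and (iii) of Theorem~\ref{thm:orbit}, and suppose every isolated point of $\sigma(T)$ is in $\se(T)$.
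For every $\e>0$ there is a $T_\e\in\cS$ with
\[
\|T-T_\e\|<2\e\quad\text{and}\quad T_\e\prec D(R_\e).
\]
\end{thm}

The proof has three steps.
We first replace $T$ by $T\oplus D(R_\e)$.
We then show that $D(R_\e)$ can absorb, or give off, any summand in $\cS$ whose spectrum lies in $\Sigma_\e$.
Finally we let it give off a normal summand, and couple that summand weakly to $T$ so that the spectrum of the two together lies in $\Sigma_\e$.
At that point both can be absorbed.

\section{From plain operators to operators with symmetry}

This section carries out the first two steps.

\begin{thm} \label{thm:absorb}
Let $T\in\cS$ act on $H$ and let $\e>0$.
\begin{enumerate}[(i)]
\item There is a $T_\e\in\cS$ with $\|T-T_\e\|<2\e$ and $T_\e\cong T\oplus D(R_\e)$.
\item If $Y\in\cS$ and $\sigma(Y)\subseteq\Sigma_\e$, then $Y\oplus D(R_\e)\sim D(R_\e)$.
\item If $Y\in\cS$, the set $\sigma(Y)\setminus\Sigma_\e$ is finite, and $Y-\lambda$ is Fredholm at its points, then $Y\oplus D(R_\e)\sim F\oplus D(R_\e)$ for some $F\in\cS$ on a finite dimensional $J$-space.
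\end{enumerate}
\end{thm}

We need three lemmas.
The first is a form of Voiculescu's theorem.
Real versions go back to Kasparov \cite{Kasparov}, and \cite{LZZ} has a version for complex symmetric operators that does not keep track of $J$.
We include a proof that covers all six classes.
It uses the bilinear form
\[
\beta(x,y)=\langle x,Jy\rangle .
\]

\begin{lem} \label{lem:voiculescu}
Let $T\in\cS$ act on $H$.
There are admissible unitaries $u_n$ such that $u_n(T\oplus D(R_0))u_n^*\to T$ in norm.
\end{lem}
\begin{proof}
Write $R=R_0$ and let $H_1$ be the space it acts on.
By Voiculescu's theorem \cite{V76}, $T\oplus R\oplus R\oplus\cdots$ is unitarily equivalent to a compact perturbation of $T$.
Restricting the unitary to the copies of $H_1$ gives isometries $V_n\colon H_1\to H$ with mutually orthogonal ranges and
\[
\|TV_n-V_nR\|+\|T^*V_n-V_nR^*\|\to0 .
\]
Fix $\eta>0$.
Using a quasicentral approximate unit (\cite{Arveson}), choose positive finite rank operators $a_k$ on $H_1$ with $\sum a_k^2=1$ strongly and $\sum\|Ra_k-a_kR\|<\eta$.
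Let $F_k$ be a finite dimensional $J$-invariant subspace containing the ranges of $a_k$, $Ra_k$ and $R^*a_k$.
We claim there are isometries $w_k\colon F_k\to H$ such that the subspaces $w_kF_k$ and $Jw_kF_k$, $k\geq1$, are all mutually orthogonal, and
\begin{equation} \label{eq:wk}
\|(Tw_k-w_kR)a_k\|<2^{-k}\eta,\qquad \|(T^*w_k-w_kR^*)a_k\|<2^{-k}\eta .
\end{equation}

Suppose $w_1,\dots,w_{k-1}$ have been found, and let $P$ project onto the orthogonal complement of the subspaces used so far.
Pass to a subsequence along which the forms $\beta(V_nx,V_ny)$ on $F_k$ converge.
For $m>n$ the restriction $w$ of $(V_n+iV_m)/\sqrt2$ to $F_k$ is an isometry, and
\begin{multline*}
2\beta(wx,wy)=\beta(V_nx,V_ny)-\beta(V_mx,V_my)\\
+i\beta(V_nx,V_my)+i\beta(V_mx,V_ny).
\end{multline*}
Since $V_m\to0$ weakly, this tends to zero if we let first $m$ and then $n$ tend to infinity.
So do $\|(1-P)w\|$ and the two norms in \eqref{eq:wk} with $w$ in place of $w_k$.
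Thus the map $(x,y)\mapsto P(wx+JwJ^{-1}y)$ on $F_k\oplus F_k$ can be made as close to an isometry as we like.
It intertwines $J_2$ with $J$, hence so does the isometry in its polar decomposition.
The restriction of that isometry to the first summand is close to $w$, and we take it as $w_k$.

Now $V=\sum w_ka_k$ is an isometry with $\ran V\perp J\ran V$, and
\[
TV-VR=\sum(Tw_k-w_kR)a_k+\sum w_k(Ra_k-a_kR)
\]
has norm at most $2\eta$.
The same bound holds for $T^*V-VR^*$.
The isometry $W(x,y)=Vx+JVJ^{-1}y$ intertwines $J_2$ with $J$.
Since $\theta(T)=T$, conjugating the two bounds by $J$ gives the same bounds for $JVJ^{-1}$ and $\theta(R)$, so
\[
\|TW-WD(R)\|\leq4\eta,\qquad\|T^*W-WD(R)^*\|\leq4\eta .
\]
Let $T_1\in\cS$ be the compression of $T$ to the orthogonal complement of $\ran W$.
Up to an admissible unitary, $T$ is within $8\eta$ of $T_1\oplus D(R)$.
As $R$ is unitarily equivalent to $R\oplus R$, we have $T_1\oplus D(R)\cong T_1\oplus D(R)\oplus D(R)$.
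So, up to an admissible unitary, $T$ is within $16\eta$ of $T\oplus D(R)$.
\end{proof}

The second lemma is an Eilenberg swindle.

\begin{lem} \label{lem:swindle}
Suppose $X$ is a clean operator on an infinite dimensional $J$-space and $\se(X)$ has no isolated points.
If $Y\in\cS$ and $\sigma(Y)\subseteq\slre(X)$, then $Y\oplus D(X)\sim D(X)$.
\end{lem}
\begin{proof}
Let $Y^\infty=Y\oplus Y\oplus\cdots$.
The operator $Y^\infty\oplus X$ is clean, and it has the same $\se$, the same $\slre$ and the same indices as $X$.
By Theorem~\ref{thm:classical}(d) each of the two is a limit of operators similar to the other.
Lemma~\ref{lem:double} gives $D(Y^\infty)\cong Y^\infty$, and hence $D(X)\sim Y^\infty\oplus D(X)$.
Therefore
\[
Y\oplus D(X)\sim Y\oplus Y^\infty\oplus D(X)\cong Y^\infty\oplus D(X)\sim D(X). \qedhere
\]
\end{proof}

\begin{lem} \label{lem:riesz}
Let $Y\in\cS$ and let $e$ be the Riesz idempotent of a $\theta$-invariant clopen subset of $\sigma(Y)$.
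Then $\theta(\lambda e)=\theta(\lambda)e$ for all $\lambda\in\bbC$, and there is an admissible $g$ such that $geg^{-1}$ is an orthogonal projection commuting with $J$.
\end{lem}
\begin{proof}
The functional calculus gives $e^\tau=e$ in the first two kinds and $JeJ^{-1}=e$ in the third.
This proves the first claim and shows that $u=2e-1$ is admissible.
Adjoints of admissible operators, and real powers of positive admissible operators, are admissible.
So $g=|u|^{1/2}$ is admissible.
Write $u=w|u|$.
From $u=u^{-1}$ and uniqueness of the polar decomposition we get $w=w^*$ and $w|u|w=|u|^{-1}$.
Hence $gug^{-1}=w$, which is a self-adjoint admissible unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Since $\|D(R_\e)-D(R_0)\|\leq\e$, part (i) follows from Lemma~\ref{lem:voiculescu}.
Part (ii) follows from Lemmas \ref{lem:R} and \ref{lem:swindle}.
In (iii) the Riesz idempotent of $\sigma(Y)\setminus\Sigma_\e$ has finite rank.
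By Lemma~\ref{lem:riesz}, $Y\sim F\oplus Y_1$ with $F$ finite dimensional and $\sigma(Y_1)\subseteq\Sigma_\e$, and we apply (ii) to $Y_1$.
\end{proof}

\section{Emptying the holes}

A component of $\bbC\setminus\se(T)$ may lie entirely in $\sigma(T)$.
A finite rank perturbation will thin the spectrum there to a discrete set, which is enough for algebraic approximation.
For nilpotent approximation we must get rid of the remaining eigenvalues as well.

\subsection{Finite rank perturbations}

Put $\kappa=\theta(1)=\pm1$.
In the first two kinds also put $s=\kappa J^2=\pm1$.
From $\beta(y,x)=J^2\beta(x,y)$ and $\beta(Tx,y)=\beta(x,T^\tau y)$ we get, in those two kinds,
\begin{equation} \label{eq:form}
\beta(\theta(T)x,y)=s\,\beta(Ty,x).
\end{equation}
So $T\mapsto\beta(T\cdot,\cdot)$ identifies $\cS$ with the bounded symmetric forms when $s=1$, and with the bounded alternating forms when $s=-1$.
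The alternating cases are the self-dual and the skew-symmetric ones.
They carry the mod $2$ index of Atiyah and Singer \cite{AS}; see \cite{SB} for this setting.

\begin{lem} \label{lem:parity}
In the self-dual and skew-symmetric cases, the parity of $\dim\ker T$ is locally constant on the Fredholm operators in $\cS$.
\end{lem}
\begin{proof}
The form of $T$ is boundedly invertible on $(\ker T)^\perp$, and so is any nearby form.
The kernel of a nearby form is then isomorphic to the kernel of its Schur complement.
This is an alternating form on $\ker T$, so it has even rank.
\end{proof}

\begin{lem} \label{lem:finiteRank}
Let $T\in\cS$, and let $L$ be a compact set disjoint from $\slre(T)$.
Suppose that $T$ has trivial index, or that $\theta$ is of the third kind and all indices of $T$ are nonnegative.
Then there are finite rank $E\in\cS$ of arbitrarily small norm such that $T+E-\lambda$ is onto for all but finitely many $\lambda\in L$.
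If $\theta$ is of the second kind, $0\in L$, and $T$ satisfies condition (iii) of Theorem~\ref{thm:orbit}, we can also make $T+E$ invertible.
\end{lem}
\begin{proof}
We first treat one point $\lambda\notin\slre(T)$, taking $\lambda\notin\bbR$ in the third kind.
In the second kind we allow $\lambda=0$ only under the extra hypothesis.
It suffices to find a finite rank $E\in\cS$ that maps some subspace $N\subseteq\ker(T-\lambda)$ bijectively onto a complement of $\ran(T-\lambda)$.
Indeed, for small $t>0$ the map
\[
(x,y)\mapsto(T+tE-\lambda)(x+y/t)=(T-\lambda)x+Ey+tEx
\]
is then a bijection from $\ker(T-\lambda)^\perp\oplus N$ to $H$.

In the third kind, take any $N$ of the right dimension.
Since $JN\subseteq\ker(T-\bar\lambda)$ we have $N\cap JN=0$.
Define $E$ as required on $N$, by $EJ=JE$ on $JN$, and as zero on $(N+JN)^\perp$.

In the first two kinds, let $N=\ker(T-\lambda)$ and $N'=\ker(T-\theta(\lambda))$.
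The range of $T-\lambda$ is the $\beta$-annihilator of $N'$, and $\dim N=\dim N'$.
By \eqref{eq:form} we need a form on $N+N'$, symmetric or alternating according to $s$, that pairs $N$ nondegenerately with $N'$.
If $\theta(\lambda)\neq\lambda$ then $N\cap N'=0$ and the pairing can be prescribed freely.
If $\theta(\lambda)=\lambda$ then $N=N'$, and the form exists because $\dim N$ is even when $s=-1$.

The set $L$ meets finitely many components of $\bbC\setminus\slre(T)$.
Pick a point in each, add the point $0$ if required, and treat these points one after another.
Surjectivity at the earlier points and the hypotheses at the later ones survive if each perturbation is small enough.
On a component, the codimension of $\ran(T+E-\lambda)$ is constant off a set with no accumulation point in that component (\cite[Section IV.5]{Kato}).
It vanishes on an open subset, so the constant is zero.
\end{proof}

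\subsection{Matrix functions}

By a \emph{polygon} we mean a nonempty $\theta$-invariant finite union of closed squares from a square grid having the coordinate axes as grid lines.
An operator valued function $M$ that is holomorphic near a polygon is \emph{equivariant} if $\theta(M(\lambda))=M(\theta(\lambda))$.

By Hurwitz's theorem, a holomorphic matrix function with an isolated singular point in the interior of a polygon is not a uniform limit of invertible ones.
Things are different when the function is singular everywhere.

\begin{prop} \label{prop:matrix}
Let $K$ be a polygon and let $M$ be an equivariant function with values in the operators on a $J$-space of finite even dimension.
If $M(\lambda)$ is singular for every $\lambda\in K$, then $M$ is a uniform limit on $K$ of equivariant functions that are invertible at every point of $K$.
\end{prop}
\begin{proof}
We work on one component $K_0$ of $K$ at a time.
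Let $\cO$ be the ring of germs of holomorphic functions on $K_0$.
Every nonzero element of $\cO$ is a polynomial times a unit, so $\cO$ is a principal ideal domain.
The germ of $\det M$ is zero.

\emph{Case 1: $\theta(K_0)\neq K_0$.}
By the Smith normal form, $M=U\Delta V$ with $U$ and $V$ invertible over $\cO$ and $\Delta=\diag(0,d_2,\dots,d_n)$.
Put $d_1=0$, and for $t>0$ define
\begin{equation} \label{eq:cyclic}
(\Delta_tx)_i=d_ix_i+tx_{i+1},
\end{equation}
with indices mod $n$.
The equations $\Delta_tx=y$ determine $x_2,\dots,x_n,x_1$ in turn, so $\Delta_t$ is invertible.
We use $M_t=U\Delta_tV$ on $K_0$, and define $M_t$ on $\theta(K_0)$ by equivariance.

\emph{Case 2: $\theta(K_0)=K_0$ and $\theta$ is of the third kind.}
Now $K_0$ meets the real axis.
Let $\cO_\bbR$ be the ring of $f\in\cO$ with $f(\bar\lambda)=\overline{f(\lambda)}$.
The equivariant functions are the square matrices over $\Lambda=\bbF\otimes_\bbR\cO_\bbR$, where $\bbF=\bbR$ if $J^2=1$ and $\bbF=\bbH$ if $J^2=-1$.

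Let $f\in\Lambda$ be nonzero, and let $f^c$ be obtained by conjugating in $\bbF$.
Then $f^cf=ff^c$ is the sum of the squares of the coordinates of $f$, and this is not identically zero on the real axis.
So it is a unit times a nonzero real polynomial $p$ with all its zeros in $K_0$.
It follows that $\Lambda$ has no zero divisors and that $f$ is invertible at all but finitely many points.
Hermite interpolation gives $\Lambda=\bbF[\lambda]+p\Lambda$.
A one-sided ideal $I$ that contains $f$ contains $p$, so it is generated by $I\cap\bbF[\lambda]$, and hence is principal.
Matrices over such a ring are equivalent to diagonal matrices (\cite[Chapter 3]{Jacobson}).
For $M$ one of the diagonal entries must be zero, and we finish with \eqref{eq:cyclic}.

In the remaining cases $\theta(K_0)=K_0$ and $\theta$ is of the first or second kind.
Choose a basis and let $A(\lambda)$ be the matrix of the form $\beta(M(\lambda)\cdot,\cdot)$.
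With the notation $A^\dagger(\lambda)=A(\theta(\lambda))^\tp$, equivariance means $A^\dagger=sA$.
We may replace $A$ by $U^\dagger AU$ for any $U$ invertible over $\cO$.

\emph{Case 3: the self-dual case.}
Here $A$ is an alternating matrix of even size over a principal ideal domain.
By the skew normal form (\cite[Chapter IV]{Newman}) we may assume
\[
A=\begin{pmatrix}0&\Delta\\-\Delta^\tp&0\end{pmatrix},\qquad\Delta=\diag(0,d_2,\dots,d_n).
\]
We replace $\Delta$ by $\Delta_t$.

\emph{Case 4: the complex symmetric, skew-symmetric and Hamiltonian cases.}
The kernel of $A$ over $\cO$ is a nonzero direct summand, so we may assume $A=0\oplus B$, where $B^\dagger=sB$ and $B$ has odd size $n$.

We first perturb $B$ so that $\det B\not\equiv0$ and $B(\lambda)$ has corank at most one at every point of $K_0$.
Let $\mathcal P$ be the vector space of matrix functions $S(\lambda)=S_0+\lambda S_1$ with $S^\dagger=sS$.
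For $\lambda\neq0$, evaluation at $\lambda$ maps $\mathcal P$ onto the symmetric matrices in the first kind, and onto all matrices in the second.
In either space the matrices of corank at least two have complex codimension at least three.
Hence the pairs $(\lambda,S)$ with $\lambda\neq0$ for which $B(\lambda)+S(\lambda)$ has corank at least two form an analytic set of dimension less than $\dim\mathcal P$.
Its projection to $\mathcal P$ has measure zero.
At $\lambda=0$, almost every symmetric or alternating matrix has corank at most one.
At a fixed $\lambda\neq0$ the matrix $B(\lambda)+S(\lambda)$ is invertible for almost every $S$.
So there are arbitrarily small $S$ for which $B+S$ has the required properties, and we rename it $B$.

Let $d=\det B$.
At each of the finitely many zeros of $d$ in $K_0$ the matrix $\adj B$ has rank one, so its quadratic form is not zero.
Choose a constant vector $v$ such that
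\[
f=s\,v^\tp(\adj B)v
\]
vanishes at none of these zeros.
Since $n$ is odd, $d^\dagger=sd$ and $f^\dagger=f$.
Near the zeros of $d$ in $K_0$ choose a branch $h$ of $\log(-f)$ with $h^\dagger=h$.
Choose a polynomial $p$ such that $p-h$ vanishes at each of them to at least the same order as $d$.
Replacing $p$ by $(p+p^\dagger)/2$, we may assume $p^\dagger=p$.
Then $\varphi=(f+\exp p)/d$ belongs to $\cO$ and $\varphi^\dagger=s\varphi$.
The matrix
\[
A_t=\begin{pmatrix}t^2\varphi&ts\,v^\tp\\ tv&B\end{pmatrix}
\]
satisfies $A_t^\dagger=sA_t$ and tends to $0\oplus B$ as $t\to0$.
Its determinant is $t^2(\varphi d-f)=t^2\exp p$, which has no zeros.
\end{proof}

\subsection{Operators}

Proposition~\ref{prop:matrix} produces perturbations that depend on $\lambda$.
To turn them into operators we use Cauchy's formula to write a holomorphic function as a transfer function, as in \cite{BGK}.

\begin{thm} \label{thm:holes}
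Let $T\in\cS$ satisfy conditions (ii) and (iii) of Theorem~\ref{thm:orbit}, and let $K\subseteq\sigma(T)\setminus\se(T)$ be a polygon.
There is a normal operator $Z$ with $\sigma(Z)=\partial K$ such that $T\oplus D(Z)$ is a norm limit of operators $Y\in\cS$ with
\[
\sigma(Y)\subseteq\sigma(T)\setminus\inter K .
\]
\end{thm}
\begin{proof}
We begin by finding equivariant functions $E$, arbitrarily small on $K$, such that $T-\lambda+E(\lambda)$ is invertible for all $\lambda\in K$.

By Lemma~\ref{lem:finiteRank} there is a finite rank perturbation $T'\in\cS$ of $T$ such that $\sigma(T')\cap K$ is finite and, in the second kind, does not contain $0$.
Let $e$ be the Riesz idempotent of this set, which has finite rank.
Choose $\lambda_0\notin\sigma(T')\cap K$ with $\theta(\lambda_0)=\lambda_0$, namely $0$ in the second kind and a large real number otherwise.
By Lemma~\ref{lem:riesz} the functions
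\[
G(\lambda)=T'-\lambda(1-e)-\lambda_0e,\qquad C(\lambda)=T-T'+(\lambda_0-\lambda)e
\]
are equivariant.
Their sum is $T-\lambda$, and $G$ is invertible near $K$.
Choose a finite rank projection $q$ that commutes with $J$ and satisfies $C(\lambda)=qC(\lambda)q$ for all $\lambda$.
On $qH\oplus qH$ consider the equivariant functions
\[
W=\begin{pmatrix}0&1\\ \kappa&C\end{pmatrix},\qquad
W^{-1}=\begin{pmatrix}-\kappa C&\kappa\\ 1&0\end{pmatrix},\qquad
M=W-\kappa\,\iota^*G^{-1}\iota ,
\]
where $\iota\colon qH\oplus qH\to H$ is given by $\iota(x,y)=x$.
Let $\Gamma$ be an equivariant function so small that $W+\Gamma$ is invertible on $K$.
Comparing the two Schur complements of
\[
\begin{pmatrix}G&\iota\\ \kappa\iota^*&W+\Gamma\end{pmatrix}
\]
we see that, at each point of $K$, the matrix $M+\Gamma$ is invertible if and only if the operator $G-\kappa\,\iota(W+\Gamma)^{-1}\iota^*$ is.
For $\Gamma=0$ this operator is $G+C=T-\lambda$, so $M$ is singular on all of $K$.
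Proposition~\ref{prop:matrix} gives arbitrarily small $\Gamma$ with $M+\Gamma$ invertible on $K$, and then
\[
E=\kappa\,\iota\big(W^{-1}-(W+\Gamma)^{-1}\big)\iota^*
\]
is as required.

Now let $Z$ be multiplication by the variable $\zeta$ on $H_1=L^2(\partial K;H)$, with arc length measure.
Given $E$ as above, put $\eta=\sup_K\|E\|>0$ and define $B_1\colon H\to H_1$ and $B_2\colon H_1\to H$ by
\[
(B_1x)(\zeta)=\sqrt\eta\,x,\qquad
B_2f=-\frac1{4\pi i\sqrt\eta}\int_{\partial K}E(\zeta)f(\zeta)\,d\zeta .
\]
Both norms are at most $\sqrt\eta$ times a constant depending only on $K$.
By Cauchy's formula
\[
\Phi(\lambda):=-B_2(Z-\lambda)^{-1}B_1=
\begin{cases}E(\lambda)/2,&\lambda\in\inter K,\\ 0,&\lambda\notin K.\end{cases}
\]
On $H\oplus H_1\oplus H_1$, with the antiunitary $J\oplus J_2$, put
\[
B=\begin{pmatrix}0&B_2&0\\ B_1&0&0\\ 0&0&0\end{pmatrix},\qquad
Y=\big(T\oplus D(Z)\big)+B+\theta(B).
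\]
Then $Y\in\cS$, and $Y\to T\oplus D(Z)$ as $\eta\to0$.
The only nonzero entries of $\theta(B)$ are in positions $(1,3)$ and $(3,1)$.
For $\lambda\notin\partial K$ the operator $D(Z)-\lambda$ is invertible, and by \eqref{eq:theta} its Schur complement in $Y-\lambda$ is
\[
T-\lambda+\Phi(\lambda)+\theta\big(\Phi(\theta(\lambda))\big).
\]
For $\lambda\in\inter K$ this is the invertible operator $T-\lambda+E(\lambda)$, and for $\lambda\notin K$ it is $T-\lambda$.
Hence $\sigma(Y)\subseteq\partial K\cup(\sigma(T)\setminus K)=\sigma(T)\setminus\inter K$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:toDouble}]
Since $T$ has trivial index, $\se(T)=\slre(T)$.
By the analytic Fredholm theorem, a component of $\bbC\setminus\se(T)$ either lies in $\sigma(T)$ or meets it in a discrete set.
By hypothesis such a discrete set is empty, so $U=\sigma(T)\setminus\se(T)$ is open.
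The set
\[
L=\{\lambda\in\sigma(T)\mid\dist(\lambda,\se(T))\geq\e\}
\]
is a compact $\theta$-invariant subset of $U$.

By Theorem~\ref{thm:absorb}(i) it is enough to show that $T\oplus D(R_\e)\prec D(R_\e)$.
If $L$ is empty this is Theorem~\ref{thm:absorb}(ii).
Otherwise the squares of a fine grid that meet $L$ form a polygon $K\subseteq U$ with $L\subseteq\inter K$.
Take $Z$ and the operators $Y$ from Theorem~\ref{thm:holes}.
The spectra of $D(Z)$ and of every $Y$ lie in $\sigma(T)\setminus\inter K\subseteq\Sigma_\e$.
Theorem~\ref{thm:absorb}(ii) therefore gives $D(R_\e)\prec D(Z)\oplus D(R_\e)$ and $Y\oplus D(R_\e)\prec D(R_\e)$.
Letting $Y$ tend to $T\oplus D(Z)$ we obtain
\[
T\oplus D(R_\e)\prec T\oplus D(Z)\oplus D(R_\e)\prec D(R_\e). \qedhere
\]
\end{proof}

Note that if $A\prec B$ and $B$ is a limit of nilpotent, or of algebraic, operators in $\cS$, then so is $A$.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
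Suppose that $T_n\to T$ with $T_n\in\cS$ algebraic, and that $T-\lambda$ is semi-Fredholm.
There are $\lambda_n\to\lambda$ with $T_n-\lambda_n$ invertible, so $\ind(T-\lambda)=0$.
In the self-dual case $T_n-\lambda_n\in\cS$, and $\dim\ker(T-\lambda)$ is even by Lemma~\ref{lem:parity}.

Conversely, let $T$ have trivial index and let $0<\e<1$.
Apply Lemma~\ref{lem:finiteRank} to
\begin{equation} \label{eq:L}
L=\{\lambda\mid|\lambda|\leq\|T\|+1,\ \dist(\lambda,\slre(T))\geq\e\}.
\end{equation}
We get a finite rank perturbation $T'\in\cS$ of $T$ with $\|T-T'\|<\e$ and $\sigma(T')\setminus\Sigma_\e$ finite.
By parts (i) and (iii) of Theorem~\ref{thm:absorb}, $T'$ is within $2\e$ of an operator $T''\prec F\oplus D(R_\e)$ with $F$ finite dimensional.
By Lemma~\ref{lem:R} and Theorem~\ref{thm:classical}(b), $R_\e$ is a limit of algebraic operators.
So $F\oplus D(R_\e)$, and hence $T''$, is a limit of algebraic operators in $\cS$.
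As $\|T-T''\|<3\e$ we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
The conditions are necessary by Theorems \ref{thm:classical}(a) and \ref{thm:algebraic}.
Suppose they hold.
Then $T$ is not Fredholm, and the connected set $\sigma(T)$ has no isolated point outside $\se(T)$, so Theorem~\ref{thm:toDouble} applies.
By Lemma~\ref{lem:R} we have $\sigma(R_\e)=\slre(R_\e)=\Sigma_\e$, and this set is connected and contains $0$.
By Theorem~\ref{thm:classical}(a), $R_\e$ is a limit of nilpotents.
So $D(R_\e)$, and hence $T_\e$, is a limit of nilpotents in $\cS$.
Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Suppose $X_n=g_nXg_n^{-1}\to T$ with $g_n\in\cG$.
If $T-\lambda$ is semi-Fredholm, then so is $X_n-\lambda$ for large $n$, and therefore all the $X_n-\lambda$ are invertible.
With Lemma~\ref{lem:parity} this gives (ii), (iii) and $\sigma(X)\subseteq\se(T)$.
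By continuity of Riesz idempotents, in $B(H)$ and in the Calkin algebra, every nonempty clopen subset of $\sigma(T)$ or of $\se(T)$ meets $\sigma(X)$.
A component of a compact set is the intersection of the clopen sets containing it, so (i) follows by compactness.

Conversely, assume (i)--(iii).
An isolated point of $\sigma(T)$ lies in $\sigma(X)\subseteq\se(T)$, so Theorem~\ref{thm:toDouble} applies to $T$.
Put $Q=R_0(X)$.
By Lemma~\ref{lem:R}, $Q$ is clean and $\sigma(Q)=\slre(Q)=\sigma(X)$.
Every component of $\Sigma_\e=\sigma(R_\e(T))$ contains a component of $\se(T)$, and so meets $\sigma(Q)$.
By Theorem~\ref{thm:classical}(d), $R_\e(T)$ is a limit of operators similar to $Q$.
Using Lemmas \ref{lem:double}, \ref{lem:swindle} and \ref{lem:voiculescu} in turn, we get
\[
T_\e\prec D(R_\e(T))\prec D(Q)\prec X\oplus D(Q)\prec X .
\]
Letting $\e\to0$ gives $T\prec X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasitriangular}]
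The condition is necessary by Theorem~\ref{thm:classical}(c).

For the converse we use three properties of $J$-quasitriangularity.
First, it is preserved by norm limits and by admissible similarities, since $P$ may be replaced by the projection onto $g\ran P$.
So it passes from $B$ to $A$ when $A\prec B$.
Second, the double of a quasitriangular operator has it, as we see from the projections $P\oplus JPJ^{-1}$.
Third, an operator $\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)$ on a direct sum of $J$-spaces has it if $A$ and $B$ do.
For this, choose a projection $P_2$ for $B$, then choose a projection $P_1$ for $A$ that also makes $\|(1-P_1)CP_2\|$ small, and use $P_1\oplus P_2$.

Suppose the indices of $T$ are nonnegative and let $0<\e<1$.
By Lemma~\ref{lem:finiteRank}, with $L$ as in \eqref{eq:L}, there is a finite rank perturbation $T'\in\cS$ of $T$ such that $\|T-T'\|<\e$ and $T'-\lambda$ is onto for all but finitely many $\lambda\notin\Sigma_\e$.
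Let $V$ be the closed span of all the generalized eigenvectors of $T'$.
It is invariant under $T'$ and $J$.
Any finite set of generalized eigenvectors lies in a finite dimensional subspace of $V$ invariant under both, so $T'|_V$ is $J$-quasitriangular.
Let $T_1\in\cS$ be the compression of $T'$ to $V^\perp$.

Suppose $T'-\lambda$ is onto.
Then $(T'-\lambda)V$ is closed, because $V\supseteq\ker(T'-\lambda)$, and it contains every generalized eigenvector.
So $(T'-\lambda)V=V$, and it follows that $T_1-\lambda$ is bijective.
At the finitely many remaining $\lambda\notin\Sigma_\e$, the operator $T_1-\lambda$ has range of finite codimension and is a limit of invertibles, so it is Fredholm.
Theorem~\ref{thm:absorb}(iii) gives $T_1\oplus D(R_\e)\prec F\oplus D(R_\e)$ with $F$ finite dimensional.

By Lemma~\ref{lem:R} and Theorem~\ref{thm:classical}(c), $R_\e$ is quasitriangular.
The three properties above show that $T_1\oplus D(R_\e)$, and then $T'\oplus D(R_\e)$, is $J$-quasitriangular.
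By Theorem~\ref{thm:absorb}(i), $T$ is within $3\e$ of a $J$-quasitriangular operator.
\end{proof}

\begin{rema}
In the complex symmetric case the approximants in Theorem~\ref{thm:algebraic} can be taken of the form $g\Delta g^{-1}$, where $g$ is complex orthogonal and $\Delta$ is diagonal, with finitely many distinct entries, in an orthonormal basis fixed by $J$.
Indeed, by Theorem~\ref{thm:classical}(d) we have $D(R_\e)\prec D(N)$ for a normal $N$ with spectrum $\Sigma_\e$.
We approximate $N$ by a normal operator with finite spectrum, and $F$ by a symmetric matrix with distinct eigenvalues, which Lemma~\ref{lem:riesz} diagonalizes.
It remains to note that the eigenspaces of a normal complex symmetric operator are $J$-invariant.
\end{rema}

\begin{rema} \label{rem:shift}
Let $S$ be the unilateral shift and let $\theta$ be of the first kind.
Then $T=D(S)$ is unitarily equivalent to $S\oplus S^*$.
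Its spectrum is the closed unit disc, $\pi(T)$ is unitary, and $\dim\ker T=1$.
Suppose $J^2=-1$ and $E\in\cS$ has $\|E\|<1$.
For $|\lambda|<1-\|E\|$ the segment from $T$ to $T+E-\lambda$ consists of self-dual Fredholm operators, so $\ker(T+E-\lambda)\neq0$ by Lemma~\ref{lem:parity}.
Thus $T+E$ is not algebraic, and the distance from $T$ to the algebraic operators in $\cS$ is exactly $\|T\|=1$.
The same is then true of the translate $T+1$.
It is this translate, whose essential spectrum passes through $0$, to which the statement about nilpotents in the introduction must be applied.
When $J^2=1$, the operator $T+1$ is a limit of nilpotents in $\cS$ by Theorem~\ref{thm:nilpotent}, while $T$ itself is only a limit of algebraic operators in $\cS$.
\end{rema}

\end{document}
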